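# Cubic dielectric response and activation energy in facilitated plastic crystals

Claude

*Autonomous unpublished manuscript*

In fragile plastic crystals the hump of the third-harmonic susceptibility has been found to grow in proportion to the apparent activation energy $H$, and high fields broaden the loss peak on both flanks. Here both effects are derived from one microscopic assumption: reorientation is facilitated by excited molecules of reduced dipole moment. For fast excitations, the cubic spectra are obtained in closed form, with explicit remainders, in terms of $H$ and the linear spectrum. The formulas hold for any monotone, inversion-symmetric facilitation rule and any distribution of relaxation times. They give the prefactor of the proportionality and allow the third harmonic to be predicted from the high-field loss. For slow excitations obeying the nearest-neighbor East rule, $H$ fixes the low-frequency slope of the hump exactly and bounds its height from below, up to a logarithm.

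## I. INTRODUCTION

The third-harmonic susceptibility $\chi_3$ of glass formers shows a hump below the $\alpha$-peak frequency.[1] Following Bouchaud and Biroli,[2] its normalized height $X_{max}$ is usually read as a number of correlated molecules, $N_{corr}$. In several supercooled liquids and in plastic-crystalline cyclo-octanol, $X_{max}$ is proportional to $H=d\ln\tau/d(1/k_BT)$.[3,4] Michl *et al.*[5] extended this law to a fragile plastic crystal, a succinonitrile-glutaronitrile mixture. The law is empirical, and its scaling factor varies between 0.19 and 1.3 among these materials.

Plastic crystals show a second effect: high fields raise the loss on both flanks of the $\alpha$ peak.[4–6] The high-frequency flank has been ascribed to energy absorption[7] and the low-frequency flank to a field-induced loss of entropy.[6,8]

The closest earlier treatments are phenomenological or rest on scaling arguments. Kim *et al.*[9] obtained humps by postulating a field-modulated relaxation time, an idea that the present work shares. Tarzia *et al.*[10] and Gadige *et al.*[11] connected the cubic response with the temperature derivative of the linear one. Humps also arise in single-particle and double-well models.[12,13] Speck[14] fitted the data with a coarse-grained facilitation picture, while others have argued that kinetic theories cannot explain a growing hump.[15,16] In support of the latter view, Bertin and Ladieu[17] found no hump when simulating a kinetically constrained spin model. To our knowledge, neither $X_{max}\propto H$ nor the two-sided broadening has been derived from a many-body master equation with super-Arrhenius dynamics.

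The present work provides such a derivation. In the model of Ref. 17 the excitations do not couple to the field. We instead give an excited molecule a different dipole moment. This is natural for succinonitrile, whose nonpolar trans conformer has been linked to enhanced mobility.[18] No experiments or simulations are reported.

## II. MODEL DETAILS

Each lattice site $i$, of volume $V$, carries a rotor and a conformational variable $\eta_i\in\{0,1\}$. The direction cosine $u_i$ of the rotor along the field is uniform on $[-1,1]$ at zero field. The energy is

$$\sum_i\left[J\eta_i-\mu E(1-\delta\eta_i)u_i\right],\qquad 0<\delta\le1. \tag{1}$$

Thus an excitation costs $J$ and lacks the fraction $\delta$ of the dipole moment. Local-field corrections are omitted. We write

$$\theta=\frac{J}{k_BT},\quad q=\frac1{1+e^{\theta}},\quad b=1-\delta q,\quad h=\frac{\mu E}{k_BT},\quad n=\frac HJ .$$

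To *refresh* a site means to redraw $(\eta_i,u_i)$ from its Boltzmann distribution in the instantaneous field. Both kinetics considered below obey detailed balance.

For $E=E_0\cos\omega t$, the third harmonic of the polarization has amplitude $\varepsilon_0|\chi_3|E_0^3/4$. With the $\alpha$-relaxation strength $\Delta\varepsilon$ we define

$$X=\frac{k_BT\,\chi_3}{\varepsilon_0\Delta\varepsilon^2V},\qquad \mathcal E=\frac{\varepsilon_0\Delta\varepsilon VE_0^2}{k_BT},\qquad X_{max}=\sup_\omega|X| .$$

If the dipole per site, in units of $\mu$, has static $\alpha$ response $p_1h$, then $X$ is its third-harmonic coefficient divided by $p_1^2$. The linear $\alpha$ spectrum, normalized to $\chi(0)=1$, is $\chi=\chi'-i\chi''$.

In Sections III A and III B the conformations equilibrate instantly at fixed orientations. The $\eta_j$ are then independent, with excitation probabilities $q_j=1/(1+e^{\theta+\delta hu_j})$. Site $i$ is refreshed at rate $\nu_i$ whenever a condition $C_i$ on the *other* conformations holds. The rule $C_i$ is translation invariant, inversion symmetric, and never spoiled by adding excitations. It is otherwise arbitrary.

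The $\nu_i$ are independent, identically distributed and temperature independent. They represent substitutional disorder. If $F$ is the zero-field probability of $C_i$, the zero-field rates are $k_i=\nu_iF$, and $\chi$ is the disorder average of $\chi_i=1/(1+i\omega/k_i)$. Any superposition of Debye peaks can be realized in this way, and $p_1=b^2/3$.

Let $a_{ij}=\langle\eta_j\mid C_i\rangle-q$, so that $0\le a_{ij}=a_{ji}\le1$. This is the derivative of $\ln F$ with respect to $\ln[q_j/(1-q_j)]$. Since $\ln[q/(1-q)]=-\theta$, we obtain Russo's formula[19] in the form

$$\sum_ja_{ij}=n. \tag{2}$$

Hence $n$ is the mean number of extra excitations present when a molecule can rotate. Our remainders are controlled by $\sigma=\sum_ja_{ij}^2\le n$.

A fragile example is the *shell rule*, modeled on the critical droplets of bootstrap percolation.[20] It requires an excitation in every cubic shell around $i$. Shell $l$ has $N_l=24l^2+2$ sites, and on it $a_{ij}=q/[(1-q)^{-N_l}-1]\le1/N_l$. All calculations are done in a finite periodic box, whose size is then sent to infinity. For $q\to0$ the sum (2) becomes a Riemann integral, giving

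$$n\simeq\frac{1}{\sqrt{24q}}\int_0^\infty\frac{t^2\,dt}{e^{t^2}-1}\approx0.236\,e^{\theta/2},\qquad \sigma\le\sum_l\frac1{N_l}<0.07. \tag{3}$$

Thus $H$ diverges on cooling while $\sigma$ stays small.

## III. RESULTS AND DISCUSSION

### A. High-field loss and dielectric constant

Define

$$W(\omega)=\delta b\,\chi(\omega)-\tfrac12\delta^2(1-2q). \tag{4}$$

To order $E_0^2$, the field changes the permittivity by

$$\Delta\ln\varepsilon''=\mathcal E\left[\frac{n}{4b^2}\,\mathrm{Re}\,W\left(2\frac{d\ln\chi''}{d\ln\omega}-1\right)+O(1+\sigma)\right], \tag{5}$$

$$\frac{\varepsilon'(E_0)-\varepsilon'(0)}{\Delta\varepsilon}=\mathcal E\left[\frac{n}{4b^2}\left(2\,\mathrm{Re}\,W\,\frac{d\chi'}{d\ln\omega}+\delta b\,\chi''^2\right)+O(1+\sigma)\right]. \tag{6}$$

The constants in the remainders are independent of frequency, temperature, rule and disorder.

To derive these equations, we expand the rate of site $i$ at fixed orientations. The probability of $C_i$ is linear in each $q_j$, so the rate is

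$$k_i\Big[1-\delta h\sum_ja_{ij}u_j+\frac{\delta^2h^2}{2}\Big((1-2q)\sum_ja_{ij}u_j^2+\sum_{j\ne l}c_{ijl}u_ju_l\Big)+O(h^3)\Big]. \tag{7}$$

The coefficients $c_{ijl}$ will drop out.

We compare with the *ideal* system, whose rates are held at $k_i$ and whose distribution is a product at all times. Let $m_i(t)$ be its value of $\langle u_i\rangle$ to first order. The equilibrium value is $\bar u=bh/3+O(h^3)$, and $D_i=m_i-bh/3$ is the lag behind it.

In the master equation, the rate modulation (7) multiplies the departure of site $i$ from equilibrium, which is $3D_iu_i$ to first order. The true and ideal distributions therefore agree to first order. At second order they differ only by terms $9G_{ij}u_iu_j$, where the pair correlations obey

$$\dot G_{ij}+(k_i+k_j)G_{ij}=\tfrac13\delta h\,a_{ij}(k_iD_i+k_jD_j). \tag{8}$$

In particular, the single-site distributions agree through second order. The cubic part of the dipole $\langle u_i(1-\delta q_i)\rangle$ thus differs from its ideal value by $by_i$, where $y_i$ is the third-order change of $\langle u_i\rangle$.

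Exactly, $-d\langle u_i\rangle/dt$ is the average of the rate times $u_i-\bar u$. The averages needed after inserting Eq. (7) are

- $\langle u_j(u_i-\bar u)\rangle=m_jD_i+G_{ij}+O(h^3)$,
- $\langle u_j^2(u_i-\bar u)\rangle=D_i/3+O(h^2)$,
- $\langle u_ju_l(u_i-\bar u)\rangle=O(h^2)$.

The $h^3$ term of Eq. (7) does not contribute, because it is independent of $u_i$. Averaging over the $\nu_j$ with $j\ne i$ and using Eq. (2), we find

$$\frac{\dot y_i}{k_i}+y_i=nD_i\Big[\delta hm-\tfrac16\delta^2(1-2q)h^2\Big]+\delta h\sum_ja_{ij}G_{ij}. \tag{9}$$

Here $m$ is the disorder average of $m_j$, and the last term is understood as averaged over $\nu_j$. Equations (8) and (9) close the many-body hierarchy at third order without approximation.

Now take $h=h_0\cos\omega t$, so that $h_0^2=3\mathcal E/b^2$. The square bracket in Eq. (9) has the Fourier coefficient $h_0^2W/12$ at $2\omega$ and $h_0^2\,\mathrm{Re}\,W/6$ at zero frequency. The coefficient of $D_i$ at $\omega$ is $h_0b(\chi_i-1)/6$. We use

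$$\chi_i(\chi_i-1)=\frac{d\chi_i}{d\ln\omega},\qquad \chi_i(\chi_i^*-1)=i\chi_i''.$$

The first term on the right of Eq. (9) then changes $\chi$ by

$$\frac{n\mathcal E}{4b^2}\left[2\,\mathrm{Re}\,W\,\frac{d\chi}{d\ln\omega}+i\chi''W\right].$$

Its imaginary and real parts give the leading terms of Eqs. (5) and (6).

Two remainders are left. The ideal cubic response is a combination of $1$, $\chi(\pm\omega)$ and $\chi(2\omega)$ with bounded real coefficients. Since $\chi''(2\omega)\le2\chi''(\omega)$, it contributes $O(\mathcal E)$ to both equations.

By Eq. (8), the $2\omega$ coefficient of $G_{ij}$ is $h_0^2\delta b\,a_{ij}g_{ij}/36$, with

$$g_{ij}=-\frac{i\omega(\chi_i+\chi_j)}{2i\omega+k_i+k_j},\qquad |g_{ij}|\le1,\qquad|\chi_ig_{ij}|\le2|\chi_i||1-\chi_i|=2\chi_i''. \tag{10}$$

The static coefficient has the same form, with $g_{ij}$ replaced by a real number of modulus at most 2. The pair term therefore changes $\chi$ by $O(\mathcal E\sigma)$ and $\chi''$ by $O(\mathcal E\sigma\chi'')$. This completes the derivation.

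The leading term of Eq. (5) is a product of two factors that both change sign across the loss peak. Suppose that $\chi''\propto\omega$ at low and $\chi''\propto\omega^{-\beta}$ at high frequencies. The two limits are then

$$\frac{n\mathcal E}{8b^2}\,\delta(2-\delta)\qquad\text{and}\qquad\frac{n\mathcal E}{8b^2}\,\delta^2(1-2q)(1+2\beta). \tag{11}$$

Both are positive. For a fragile rule with $n\gg1+\sigma$, the loss therefore rises on both flanks, as in Refs. 4–6.

The two flanks have a common origin. In a slow field the dipoles are aligned, so exciting a molecule costs alignment energy and excitations become rarer. This corresponds to the entropy effect. In a fast field the orientations are random. The convexity of the Boltzmann factor then increases the mean number of excitations, which produces the acceleration usually attributed to energy absorption.

For a Debye peak with $\delta=1$ and $q\to0$, the leading terms of Eqs. (5) and (6) are, with $x=\omega\tau$,

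$$\frac{n\mathcal E}{8}\,\frac{(3x^2-1)(x^2-1)}{(1+x^2)^2}\qquad\text{and}\qquad\frac{n\mathcal E}{4}\,\frac{x^2(3x^2-1)}{(1+x^2)^3}.$$

The first is V-shaped and vanishes at the loss peak. Just below the peak it has a negative minimum, whose depth is one eighth of the low-frequency value. The second is negative at low and positive at high frequencies, the sign pattern reported for cyclo-octanol.[4,5]

### B. Third-harmonic susceptibility

The third harmonic is given exactly by

$$X(\omega)=-\frac{H}{2b^2J}\,[\chi(\omega)-\chi(3\omega)]\,W(\omega)+X_{id}(\omega)+R(\omega),\qquad |R|\le\frac{\delta^2\sigma}{b^2}. \tag{12}$$

Here $X_{id}=-\chi(3\omega)/5+O(q)$ is the saturation term of the ideal system.

To see this, keep only the positive-frequency part of $h$ in Eq. (9) and use

$$\chi_i(3\omega)[\chi_i(\omega)-1]=-\tfrac12[\chi_i(\omega)-\chi_i(3\omega)].$$

Multiplying $y_i$ by $b/p_1^2=9/b^3$ and averaging gives the first term. The pair term gives $R$ as $\delta^2\sigma/b^2$ times the average of $\chi_i(3\omega)g_{ij}$, and Eq. (10) bounds it. The form of $X_{id}$ follows from the Langevin function $h/3-h^3/45+\dots$.

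The first term of Eq. (12) vanishes at zero and at infinite frequency, so it is a hump. For the shell rule, Eq. (3) shows that the other terms stay bounded and that $nq\to0$. Consequently,

$$X_{max}=M\,\frac{H}{J}+O(1),\qquad M=\frac\delta2\max_\omega\Big|[\chi(\omega)-\chi(3\omega)]\Big[\chi(\omega)-\frac\delta2\Big]\Big|. \tag{13}$$

The constant $M$ is positive and independent of temperature. This is the law of Refs. 3–5, now with its prefactor. For a Debye peak and $\delta=1$, $M=1/8$.

If all $\nu_i$ are equal, the proportionality holds up to a bounded factor for *every* rule, whatever the size of $\sigma$. In that case $g_{ij}=\chi(\chi-1)$, and

$$X-X_{id}=-\frac{n}{b^2}\,\frac{ix}{(1+ix)(1+3ix)}\left[\frac{\delta(b+\delta\sigma/n)}{1+ix}-\frac{\delta^2(1-2q)}{2}\right].$$

The modulus of the factor $ix/[(1+ix)(1+3ix)]$ is at most $1/4$, and that of the bracket is at most $2\delta$. At $x=1$ these moduli are $1/\sqrt{20}$ and at least $\delta b/2$. Since $b\ge1/2$,

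$$\frac{\delta}{9}\,\frac HJ\le\max_\omega|X-X_{id}|\le2\delta\,\frac HJ. \tag{14}$$

The hump thus stays bounded for strong rules and diverges for rules with diverging $H$. This matches the contrast between cyclo-octanol and the fragile mixture.[5] At $\delta=0$ only $X_{id}$ remains, consistent with Ref. 17.

Equation (13) also shows that the scaling factor need not be universal. The ratio $H/X_{max}\simeq J/M$ depends on the excitation energy, the dipole deficit and the peak shape.

The theory can be tested without adjusting it to $\chi_3$. For small $q$, the ratio of the two limits (11) fixes $\delta$, and their size fixes $n$. Equation (12) then predicts the modulus and phase of the hump from the linear spectrum. Moreover, $J=H/n$ must come out independent of temperature.

### C. Slow excitations with a nearest-neighbor rule

So far the excitations were fast, and the shell rule has unbounded range. Both features are absent in the East model.[21] We keep the energy (1), but on a chain whose site $j$ is refreshed at unit rate only if $\eta_{j+1}=1$. No other moves occur. We follow the molecule at site 0, with sites $1,\dots,\Lambda$ to its right and $\eta_{\Lambda+1}=1$ fixed. Let $\tau$ be the mean zero-field waiting time for its first refresh, which is also its mean dielectric relaxation time.

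The static dipole is $p_1h+p_3h^3+\dots$, with $1/6\le p_1\le1/3$ and bounded $p_3$. The field shifts $\ln[q/(1-q)]$ by $\kappa h^2$, where $\kappa=-\delta(2-\delta)/6$. We show that, at every temperature,

$$X(\omega)=\frac{p_3}{p_1^2}\chi(3\omega)+\frac{\kappa}{p_1}\Theta(i\omega),\qquad \Theta(z)=\frac HJ\,\tau z+O(z^2). \tag{15}$$

We also show that, for large $\theta$ and every $\Lambda\ge\ell=\lceil1/q\rceil$, including the limit $\Lambda\to\infty$,

$$\max_{0\le\omega\tau\le1/48}|X(\omega)|\ \ge\ c\,\delta\,\frac{|H|}{J\ln\theta}-C. \tag{16}$$

Here and below, $c$ and $C$ are positive absolute constants.

**Response formula.** The variables $\eta_1,\dots,\eta_\Lambda$ evolve autonomously. Let $\langle\cdot\rangle$ and $\|\cdot\|_p$ refer to their zero-field product distribution. Let $\pi_j$ average over $\eta_j$, let $\nabla_jf=f|_{\eta_j=1}-f|_{\eta_j=0}$, and put $v=q(1-q)$. Define

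$$A=\sum_j\eta_{j+1}(1-\pi_j),\quad K=A+\eta_1,\quad \mathcal V=v\sum_j\eta_{j+1}\nabla_j,\quad \mathcal N=\sum_j(\eta_j-q).$$

The generator is $-A+\kappa h^2\mathcal V+O(h^4)$. One has $\langle fAg\rangle=v\sum_j\langle\eta_{j+1}\nabla_jf\nabla_jg\rangle$ and $\mathcal V^\dagger1=A\mathcal N$. The function $e^{-tK}1$ is the probability that site 0 has not been refreshed by time $t$. With $\psi_z=(z+K)^{-1}1$, we have $\tau=\langle\psi_0\rangle$ and $\chi(\omega)=1-i\omega\langle\psi_{i\omega}\rangle$.

For $h\propto e^{zt}$, the relative density of the environment is $\rho=1+\kappa h^2Q\mathcal N+\dots$, where $Q=A(2z+A)^{-1}$. The same density weighted with the dipole of site 0 obeys

$$\dot w=(-K+\kappa h^2\mathcal V^\dagger)w+\eta_1(p_1h+p_3h^3)\rho$$

through third order. Its first- and third-order coefficients satisfy

$$w_1=p_1(1-z\psi_z),\qquad(3z+K)w_3=\kappa\mathcal V^\dagger w_1+\eta_1(p_3+\kappa p_1Q\mathcal N).$$

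Multiply the second equation by $\psi_{3z}$, average, and use $\eta_1\psi_{3z}=1-(3z+A)\psi_{3z}$. This gives the decomposition in Eq. (15), with

$$\Theta(z)=-z\left[\langle\psi_{3z}Q\mathcal N\rangle+\langle\psi_z\mathcal V\psi_{3z}\rangle\right]. \tag{17}$$

On the other hand, differentiating $\tau=\langle K^{-1}1\rangle$ gives $-d\tau/d\theta=\langle\psi_0\mathcal N\rangle+\langle\psi_0\mathcal V\psi_0\rangle$. Hence $\Theta'(0)=n\tau$, which proves Eq. (15).

A large slope alone does not imply a high hump. To obtain Eq. (16), we bound $\Theta$ in a complex disk whose radius is of order $1/\tau$.

**Time scales.** Let $t_{rel}(L)$ be the inverse spectral gap of a chain of $L$ sites. It is nondecreasing in $L$; call its supremum $t_*$. We use three known facts.[22,23]

1. $\ln t_*=(1+o(1))\,\theta^2/(2\ln2)$.
2. $t_{rel}(L)$ is at most four times the mean time needed to remove a lone excitation from the far end of the chain (Theorem 1 of Ref. 23).
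3. Run all initial states with common random numbers. Once a site has been refreshed in the initially unexcited chain, all copies agree from that site to the boundary.

On functions $(\eta_0-q)f$, the East operator of the chain $0,\dots,\Lambda$ acts as $K$. Therefore $K\ge1/t_*$ and $\tau\le t_*$.

Let $\phi$ be the function $\psi_0$ for $\Lambda=\ell$, and let $t_\ell$ be its value in the unexcited state. By fact 3, $t_\ell=\max\phi$. Fact 2 then gives $t_{rel}(\ell+1)\le4t_\ell/(1-q)$. Inserting $\phi$ into $\tau=\max_f[2\langle f\rangle-\langle fKf\rangle]$ and using $\eta_{\ell+1}\le1$ gives $\tau\ge\langle\phi\rangle\ge(1-q)^\ell t_\ell\ge t_\ell/4$.

Next we apply the bisection method of Ref. 22. Split a chain into a far part $B_1$ and a part $B_2$ adjoining the boundary. Let $I$ consist of the $s$ sites of $B_2$ next to $B_1$, and let $1_I$ indicate that $I$ contains an excitation. The two-block inequality of Ref. 22 reads

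$$\mathrm{Var}f\le[1-(1-q)^{s/2}]^{-1}\langle\mathrm{Var}_{B_2}f+1_I\mathrm{Var}_{B_1}f\rangle .$$

In the last term, condition on the rightmost excitation in $I$ and enlarge $B_1$ up to it. Both terms are then bounded by Dirichlet forms of shorter chains, and only $I$ is counted twice. Averaging over $j^2$ disjoint choices of $I$ in the middle third, with $s=\lfloor L/4j^2\rfloor$, gives

$$t_{rel}(L)\le\frac{1+j^{-2}}{1-(1-q)^{s/2}}\;t_{rel}(3L/4).$$

For $L=(4/3)^j(\ell+1)$, $j\ge1$, the product of these factors is bounded uniformly for small $q$. Thus $t_*\le Ct_{rel}(\ell+1)$, and altogether

$$ct_*\le t_\ell\le4\tau\le4t_*. \tag{18}$$

**Range of influence.** Consider an initially unexcited block of $\ell+1$ sites. Whatever the history of its right neighbor, its leftmost site escapes refreshing during $t_0=t_\ell/32$ with probability at least $3/4$.

To see this, let $U_t$ be the survival propagator. It is generated alternately by $K$ for $\Lambda=\ell$ and by a smaller nonnegative operator with the last site blocked. Put $f=\phi/t_\ell$, so that $0\le f\le1$ and $\langle fKf\rangle\le1/t_\ell$. The Cauchy-Schwarz inequality gives

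$$\frac{d}{dt}\|U_tf-f\|_2^2\le\tfrac12\langle fKf\rangle,\qquad\text{so}\qquad\|U_{t_0}f-f\|_2^2\le\frac1{64}.$$

The unexcited state has weight at least $1/4$, and there $f=1$. In that state $U_{t_0}1\ge U_{t_0}f\ge3/4$, as claimed.

Now run an equilibrium chain together with a copy differing only at site $j$. Divide the sites $1,\dots,j-1$ into $k$ groups of $k$ blocks, where $k=\lfloor\sqrt{(j-1)/(\ell+1)}\rfloor$. Assign successive time windows of length $t_0$ to the groups, from right to left.

Suppose the two copies agree on a group, and to its left, when its window opens. Each block that is unexcited at that moment stops the discrepancy in both copies with probability at least $1/2$, conditionally on everything to its right. By stationarity of the first copy, the blocks are unexcited independently, each with probability at least $1/4$. The discrepancy therefore crosses the group during its window with probability at most $(7/8)^k$. Hence

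$$\|\nabla_je^{-tK}1\|_4^4\le k(7/8)^k\qquad\text{for }t\le kt_0 .$$

For all $t$ we also have $\|e^{-tK}1\|_4\le\|e^{-tK}1\|_2^{1/2}\le e^{-t/2t_*}$, and $\|\nabla_jf\|_4\le2q^{-1/4}\|f\|_4$. Take the geometric mean of the two bounds on the gradient for $t\le kt_0$, and the second bound alone afterwards. With Eq. (18), the Laplace transform gives, for $|z|\le1/(8t_*)$,

$$\|\psi_z\|_4\le Ct_*,\qquad\|\nabla_j\psi_z\|_4\le Cq^{-1}t_*e^{-c\sqrt{qj}}. \tag{19}$$

**Bound in the disk.** Let $|z|\le r=1/(24t_*)$, where $\Theta$ is analytic and $\|Q\|\le2$. Put $f=\psi_z$, $g=\psi_{3z}$ and $L=\lceil\theta^5/q\rceil$. Let $\mathcal N_L$ and $\mathcal V_L$ contain only the sites $j\le L$.

We have $Q(\eta_j-q)=(\eta_j-q)\gamma_j$, where $\gamma_j$ depends only on sites beyond $j$ and $\|\gamma_j\|_2\le2$. Site $j$ therefore contributes $v\langle(\gamma_j+\eta_{j+1}f)\nabla_jg\rangle$ to the bracket in Eq. (17). By Eq. (19), the sites $j>L$ contribute at most $Cq^{-3}t_*e^{-c\theta^{5/2}}$ to $\Theta$. This tends to zero by fact 1.

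For the remaining sites, $|\langle gQ\mathcal N_L\rangle|\le Ct_*\|\mathcal N_L\|_2\le C\theta^{5/2}t_*$. The product rule for $\nabla_j(\mathcal N_Lf)$, together with $Ag=1-3zg-\eta_1g$, gives

$$\langle f\mathcal V_Lg\rangle=\langle\mathcal N_Lf(1-3zg)\rangle-\langle\mathcal N_L\eta_1fg\rangle-v\sum_j\langle\eta_{j+1}\mathcal N^{(j)}\nabla_jf\nabla_jg\rangle .$$

Here $\mathcal N^{(j)}=\pi_j\mathcal N_L+(1-2q)1_{j\le L}$ differs from $\mathcal N_L$ by at most 1.

By Hölder's inequality, the first term is at most $C\theta^{5/2}t_*$. On the set $|\mathcal N_L|\le2\theta^5$, the other two together are at most

$$(2\theta^5+1)\,\langle f^*Kf\rangle^{1/2}\langle g^*Kg\rangle^{1/2}\le C\theta^5t_*,$$

since $\langle f^*Kf\rangle=\langle f^*\rangle-z\|f\|_2^2$, and likewise for $g$. The complementary set has probability at most $e^{-c\theta^5}$ by the Chernoff bound. Hölder's inequality and Eq. (19) bound its contribution by $CLq^{-3}t_*^2e^{-c\theta^5}$, which is negligible. We conclude that

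$$|\Theta(z)|\le C\theta^5\qquad\text{for }|z|\le r. \tag{20}$$

**Height of the hump.** By Eq. (20) and Cauchy's estimates, a Taylor polynomial $\Pi$ of degree $N\le C\ln\theta$ approximates $\Theta$ to within 1 on $|z|\le r/2$. Bernstein's inequality on the imaginary segment $|\omega|\le r/2$ gives

$$\frac r2\,|n|\tau=\frac r2\,|\Pi'(0)|\le N\Big(1+\max_{|\omega|\le r/2}|\Theta(i\omega)|\Big).$$

Since $r\tau\ge c$, $r/2\le1/(48\tau)$ and $|\kappa|/p_1\ge\delta/2$, Eq. (16) follows.

All bounds are uniform in $\Lambda$. The blocking argument, applied to a discrepancy at the boundary, shows that each term of Eq. (17) converges as $\Lambda\to\infty$. Equation (19) dominates the sums, locally uniformly in $\theta$. The results therefore also hold in the bulk.

In the bulk, Eq. (18) and fact 1 give $\ln\tau\simeq\theta^2/(2\ln2)$. The mean of $H/J$ over $[\theta,2\theta]$ is thus asymptotic to $3\theta/(2\ln2)$. For fixed $\delta$, the mean of $X_{max}$ over the same interval grows at least like $\theta/\ln\theta$, while the static value $X(0)$ stays bounded.

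## IV. SUMMARY AND CONCLUSIONS

Two nonlinear signatures of plastic crystals have been derived from a single coupling, a reduced dipole moment of the facilitating excitations. For fast excitations, Eqs. (5), (6) and (12) express the high-field permittivity and the third harmonic through $H$ and the linear spectrum. They yield the broadening on both flanks, the law $X_{max}\propto H$ with its prefactor, and a test linking the two measurements. In the East model, $H$ fixes the low-frequency slope of the hump exactly and bounds its height from below.

In the fast-excitation model, the quantity conventionally called $N_{corr}$ is proportional to the number of extra excitations needed for a rotation. Its proportionality to $H$ is the identity (2). Observing this proportionality is therefore not by itself an independent confirmation of the Adam-Gibbs picture, although nothing here excludes that picture for real materials.

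Several points remain open. For the East model we have proved only a lower bound on the height, and we do not know whether the logarithm in Eq. (16) can be removed. With a Debye spectrum and $\delta=1$, the hump lies at $\omega\tau=1/\sqrt3$, closer to the loss peak than observed in Ref. 5. The increase of the static permittivity and the behavior of the secondary relaxations reported there are not described. Finally, Eqs. (5) and (12) have yet to be compared quantitatively with measured spectra.
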